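# Prescribed distances on Hamiltonian cycles: the conjectures of Enomoto and of Faudree and Li for all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph of order $n$ in which any two nonadjacent vertices have degree sum at least $n+2$. We prove that for any two vertices $x,y$ and any $4\le k\le n/2$, there is a Hamiltonian cycle on which $x$ and $y$ are at distance $k$. For $k\le 3$ the same holds whenever $G$ has an $x$–$y$ path of length $k$. The bound $n+2$ is sharp for every $n$ and every $3\le k\le n/2$. It follows that Enomoto's conjecture and the stronger conjecture of Faudree and Li, both previously known for sufficiently large $n$, hold for every $n$. The proof is elementary and self-contained.

## 1. Introduction

Graphs are finite and simple. We write $\delta(G)$ for the minimum degree and $\sigma_2(G)$ for the least degree sum of two distinct nonadjacent vertices, with $\sigma_2(K_n)=\infty$. The distance between $x$ and $y$ along a cycle $C$ is $\operatorname{dist}_C(x,y)$.

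Enomoto conjectured (see [5]) that if $G$ has order $n$ and $\delta(G)\ge n/2+1$, then for any two vertices $x,y$ there is a Hamiltonian cycle $C$ with $\operatorname{dist}_C(x,y)=\lfloor n/2\rfloor$. Faudree and Li [4] conjectured that the same hypothesis gives every distance $k$ with $2\le k\le n/2$.

### Previous results

* He, Li and Sun proved Enomoto's conjecture [7] and the Faudree–Li conjecture [8] for sufficiently large $n$, using the Regularity Lemma and the Blow-up Lemma.
* Faudree, Lehel and Yoshimoto [3] obtained distance $k$ when $\delta(G)\ge n/2+1$ and $n\ge 6k$. Faudree and Li [4] obtained it when $\delta(G)\ge (n+k)/2$.
* H. Wang [9] proved that if $\delta(G)\ge n/2+2$, then $G$ can be partitioned into two cycles of prescribed orders (at least 4) through two prescribed independent edges. This gives all distances $4\le k\le n/2$ under that stronger hypothesis. Indeed, choose distinct neighbours $x'$ of $x$ and $y'$ of $y$ outside $\{x,y\}$, and prescribe the edges $xy'$ and $x'y$, adding them if necessary.
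* Gould, Magnant and Salehi Nowbandegani [6], and Coll, Magnant and Salehi Nowbandegani [1], proved sharp degree-sum conditions for placing several vertices at prescribed distances in sufficiently large graphs.

### New results

We remove the assumption that $n$ is large. We also replace the minimum degree condition by the weaker degree-sum condition.

**Theorem 1.** *Let $G$ be a graph of order $n\ge3$ with $\sigma_2(G)\ge n+2$, let $x,y$ be distinct vertices, and let $1\le k\le n/2$ be an integer. Then $G$ has a Hamiltonian cycle $C$ with $\operatorname{dist}_C(x,y)=k$, unless $k\le 3$ and $G$ has no $x$–$y$ path of length $k$.*

**Corollary 2.** *The conjectures of Enomoto and of Faudree and Li hold for every $n$.*

*Proof.* If $\delta(G)\ge n/2+1$, then $\sigma_2(G)\ge n+2$. Each of $x,y$ has at least $n/2$ neighbours among the other $n-2$ vertices, so they have a common neighbour $p$. The vertex $p$ has at least $n/2-1$ neighbours among those $n-2$ vertices, and one of these is adjacent to $y$. So there are $x$–$y$ paths of lengths 2 and 3, and Theorem 1 applies. ∎

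**Sharpness.** For $n\ge6$, join a triangle completely to the disjoint union of $K_{n-5}$ and an edge $xy$. This graph has $\sigma_2=n+1$ and contains an $x$–$y$ path of length 3. An $x$–$y$ path meeting $K_{n-5}$ uses at least two vertices of the triangle. Hence $\operatorname{dist}_C(x,y)\le2$ on every Hamiltonian cycle $C$, and $n+2$ is best possible for every pair $(n,k)$ with $3\le k\le n/2$.

The exceptions for $k=2,3$ do occur. For $n\ge 10$, take $K_{n-2}$ and a disjoint edge $xy$. For $k=2$, join $x$ and $y$ to two disjoint 4-sets, one each. For $k=3$, join them to the same 4-set and delete the edges inside that set.

**Method.** We split $V(G)\setminus\{x,y\}$ into two sets of the required sizes, each forming an $x$–$y$ path up to one missing edge. We then maximise the number of edges inside the two sets. This kind of extremal choice goes back to El-Zahar [2]; see [10] for a degree-sum version of his theorem. The path reversals we use are those of Ore and Pósa. The main additional difficulty is that both sets must keep neighbours of $x$ and $y$ when vertices are exchanged. Lemmas 5–7 deal with this.

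## 2. Arrangements

Fix $G,x,y$ as in Theorem 1, and put
$$V=V(G)\setminus\{x,y\},\quad m=|V|,\quad X=N(x)\cap V,\quad Y=N(y)\cap V,\quad W=X\cup Y.$$
Two distinct nonadjacent vertices thus have degree sum at least $m+4$. Everything below is symmetric under interchanging $x$ and $y$ and reversing all sequences.

For $S\subseteq V$ let $\bar S=V\setminus S$. We write $S+z$ and $S-z$ for adding and deleting a vertex, $u\sim v$ for adjacency, and $d(v,S)$ for the number of neighbours of $v$ in $S$. The indicator of a statement $P$ is $[P]$. For $u,v\in V$ define
$$\varepsilon_S(v)=2d(v,S)+[v\in X]+[v\in Y]-|S|,\qquad \varepsilon_S(u,v)=\varepsilon_S(u)+\varepsilon_S(v).$$
The degree condition gives
$$\varepsilon_S(u,v)+\varepsilon_{\bar S}(u,v)\ge 8\quad\text{for distinct nonadjacent }u,v\in V. \tag{1}$$
For $z\in\bar S$ we have
$$\varepsilon_{S+z}(v)=\varepsilon_S(v)+2[v\sim z]-1. \tag{2}$$
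Also,
$$\varepsilon_S(u,v)=2\bigl(d(u,S+x)+d(v,S+y)-|S|\bigr)+[u\in Y]-[u\in X]+[v\in X]-[v\in Y]. \tag{3}$$
Finally, if $p\in S\setminus X$, the degree condition for $x$ and $p$ gives
$$d(p,S+y)\ge |S\setminus X|+3-|\bar S\cap X|+\bigl(|\bar S|-d(p,\bar S)\bigr). \tag{4}$$

An *arrangement* of a nonempty set $S\subseteq V$ is a sequence $v_0,v_1,\dots,v_{s+1}$ in which $v_0=x$, $v_{s+1}=y$, and $v_1,\dots,v_s$ is an ordering of $S$. Its *slots* are the pairs $\{v_j,v_{j+1}\}$, indexed by $0\le j\le s$. A slot that is not an edge is a *gap*. When a gap is written $(u,v)$, the vertex $u$ comes first. An arrangement is *minimal* if no arrangement of $S$ has a gap set properly contained in its gap set.

We call $S$

* *good* if it has an arrangement with no gap;
* *nearly good* if it has an arrangement with at most one gap;
* *anchored* if it contains distinct vertices $p\in X$ and $q\in Y$;
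* *bad* if it is anchored and nearly good, but not good.

A set is anchored if and only if it meets $X$, meets $Y$, and contains at least two vertices of $W$. A good set with at least two vertices is anchored. If $S$ is not good, every arrangement of $S$ with one gap is minimal. For $k\ge2$, our task is to partition $V$ into good sets of sizes $k-1$ and $n-k-1$.

A vertex $g\in S$ is an *end* of $S$ if some arrangement of $S$ has a slot containing $g$ such that no other slot is a gap. Deleting a vertex from an arrangement shows the following.

**(E1)** If $\{u,v\}\subseteq S$ is the only gap of an arrangement of $S$, then $S-u$ is nearly good and $v$ is an end of $S-u$.

**(E2)** If $S$ is good, $|S|\ge2$ and $z\in S$, then $S-z$ is nearly good. Every vertex of $S$ next to $z$ in a gap-free arrangement is an end of $S-z$.

For $i\ne j$, *reversing* the segment between slots $i$ and $j$ replaces these slots by $\{v_i,v_j\}$ and $\{v_{i+1},v_{j+1}\}$ and keeps all other slots. We often use the following special case.

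**Rotation.** Suppose that $S$ is not good and that $(u,v)$ is the only gap of an arrangement. Let $0\le j\le s$. If $u\sim v_j$, there is an arrangement whose only gap is $\{v,v_{j+1}\}$. If $v\sim v_{j+1}$, there is one whose only gap is $\{u,v_j\}$.

**Lemma 3.** *Let $(u,v)=(v_i,v_{i+1})$ be a gap of a minimal arrangement of $S$.*

(a) *$[u\sim v_j]+[v\sim v_{j+1}]\le1$ for $0\le j\le s$, and both terms vanish for $j=i$.*

(b) *$d(u,\bar S+y)+d(v,\bar S+x)\ge|\bar S|+4$. Equality forces equality in (a) for all $j\neq i$. In particular $d(u,\bar S)+d(v,\bar S)\ge|\bar S|+2$, so $u$ and $v$ have at least two common neighbours in $\bar S$.*

(c) *If $u=x$, then $|\bar S\cap X|\ge 3+|\bar S|-d(v,\bar S)\ge3$. Similarly, if $v=y$, then $|\bar S\cap Y|\ge3$.*

(d) *If $u,v\in S$, then $\varepsilon_S(u,v)\le[u\in Y]-[u\in X]+[v\in X]-[v\in Y]$.*

*Proof.* If $u\sim v_j$ and $v\sim v_{j+1}$, a reversal removes the gap and creates no new one. This proves (a). Summing over $j$ gives $d(u,S+x)+d(v,S+y)\le|S|$. Now (b) follows from the degree condition and (d) from (3). Part (c) follows from (b), since $v\not\sim x$ when $u=x$. ∎

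**Lemma 4.** *Let $z\in\bar S$.*

(a) *If $\varepsilon_S(z)\ge2$, every arrangement of $S$ has a slot both of whose vertices are adjacent to $z$. In particular, if $S$ is also nearly good, then so is $S+z$.*

(b) *If $g$ is an end of $S$ and $S+z$ is not nearly good, then $g\not\sim z$ and $\varepsilon_S(g,z)\le2$.*

*Proof.* (a) The sum of $d(z,\{v_j,v_{j+1}\})$ over the $|S|+1$ slots is $|S|+\varepsilon_S(z)$.

(b) By symmetry, take an arrangement with $g=v_i$ in which no slot other than slot $i$ is a gap. Then $z$ is adjacent to neither $v_i$ nor $v_{i+1}$, since otherwise inserting $z$ between them leaves at most one gap. If $g\sim v_j$ and $z\sim v_{j+1}$ for some $j\ne i$, reverse between slots $i$ and $j$ and insert $z$ into the slot $\{v_{i+1},v_{j+1}\}$. Again at most one gap remains, a contradiction. Summing over $j$ gives $d(g,S+x)+d(z,S+y)\le|S|$. Now apply (3). ∎

## 3. Tight pairs

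An arrangement of $S$ is *inner* if it has exactly one gap and both vertices of that gap lie in $S$. In an inner arrangement, $v_1\in X$ and $v_s\in Y$. A *tight pair* of $S$ is the gap $\{u,v\}$ of an inner arrangement such that $\varepsilon_S(u,v)\le0$.

**Lemma 5.** *Let $S$ be bad.*

(a) *$S$ has a tight pair.*

(b) *If $|\bar S\cap X|\le1$, then $S$ has a tight pair contained in $X$. The same holds with $Y$ in place of $X$.*

(c) *If $|\bar S\cap W|\le2$, then $S$ has a tight pair contained in $W$.*

*Proof.* We first show that $S$ has an inner arrangement. Take an arrangement with one gap. If it is not inner, we may assume that the gap is $(x,v_1)$. If $v_j\in X$ for some $j<s$, use
$$x,v_j,v_{j-1},\dots,v_1,v_{j+1},\dots,v_s,y.$$
Otherwise, since $S$ is anchored, $v_s\in X$ and $v_j\in Y$ for some $j<s$. Then use
$$x,v_s,v_{s-1},\dots,v_{j+1},v_1,\dots,v_j,y.$$

From now on $(u,v)=(v_i,v_{i+1})$ denotes the gap of an inner arrangement. We claim:

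**(∗)** *If $v\not\sim v_1$, then either $\{u,v\}$ is tight or $S$ has a tight pair contained in $X$.*

Suppose that $v\not\sim v_1$ and $\varepsilon_S(u,v)\ge1$. Summing Lemma 3(a) over $1\le j\le s-1$ gives
$$d(u,S)+d(v,S)\le s-2+[u\sim v_s].$$
Hence $u\sim v_s$, and then $v\notin Y$ by Lemma 3(a). Now $\varepsilon_S(u,v)\ge1$ forces $u\in X\cap Y$ and $v\in X$. The path $v_{i+1}\cdots v_s\,v_i\cdots v_1$ spans $S$ and starts in $X$, so $v_1\notin Y$. The arrangement $x,v_i,\dots,v_1,v_{i+1},\dots,v_s,y$ has the single gap $(v_1,v)$, and both its vertices lie in $X\setminus Y$. This pair is tight by Lemma 3(d), which proves (∗).

(a) By (∗) and its mirror image, we may assume that $v\sim v_1$ and $u\sim v_s$. Then $G[S]$ has a Hamiltonian cycle $c_1\cdots c_s$, with indices modulo $s$. As $S$ is not good, no edge of this cycle joins a vertex of $X$ to a vertex of $Y$.

Take distinct $c_a\in X$ and $c_b\in Y$. Decrease $a$ as long as $c_{a-1}\in X$; this stops before $c_{b+1}$ is reached, because $c_{b+1}\notin X$. Then treat $b$ in the same way. We obtain distinct $c_a\in X$ and $c_b\in Y$ with $c_{a-1}\notin X$ and $c_{b-1}\notin Y$. The arrangement
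$$x,c_a,c_{a+1},\dots,c_{b-1},c_{a-1},c_{a-2},\dots,c_b,y$$
has the single gap $(c_{b-1},c_{a-1})$, which is tight by Lemma 3(d).

For (b) and (c), Lemma 3(c) shows that no arrangement with one gap has $x$ in its gap. By rotation, $v\not\sim v_1$ in every inner arrangement. So by (∗) it suffices to find an inner arrangement whose gap is contained in $X$, respectively in $W$.

(b) Choose an inner arrangement with $|\{u,v\}\cap X|$ maximum and, subject to this, with $i$ minimum. By (4), each vertex of $S\setminus X$ has at least $|S\setminus X|+2$ neighbours in $S+y$.

If $v\notin X$, it follows that $v\sim v_{j+1}$ for some $v_j\in S\cap X$. Rotation gives the gap $\{u,v_j\}$, contrary to our choice.

Suppose that $u\notin X$. If $u$ is not adjacent to both $v_s$ and $y$, it has more than $|S\setminus X|$ neighbours among $v_1,\dots,v_{s-1}$. Then $u\sim v_j$ for some $v_{j+1}\in S\cap X$, and rotation again contradicts our choice. So $u\sim v_s$ and $u\sim y$. Since $v_1\in X$, we have $i\ge2$. Then
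$$x,v_1,\dots,v_{i-1},v_{i+1},\dots,v_s,u,y$$
is inner, has at least as many gap vertices in $X$, and has an earlier gap. This is a contradiction.

(c) Here, by symmetry, we also have $u\not\sim v_s$ in every inner arrangement. Choose one with $|\{u,v\}\cap W|$ maximum. If $u\notin W$, then by (4) it has at least $|S\setminus X|+1>|S\setminus W|$ neighbours in $S+y$, all among $v_1,\dots,v_{s-1}$. Rotation therefore replaces $u$ in the gap by a vertex of $S\cap W$, a contradiction. Symmetrically, $v\in W$. ∎

Call an anchored set *thin* if it contains exactly one vertex of $X$ and exactly one vertex of $Y$.

**Lemma 6.** *Let $S$ be bad, let $\bar S$ be anchored, and let $D\subseteq\bar S$. If $\bar S$ is thin, assume that $\bar S\cap W\not\subseteq D$. Then $S$ has a tight pair $\{u,v\}$ such that $\bar S-z+u$ and $\bar S-z+v$ are anchored for every $z\in D$.*

*Proof.* If $|\bar S\cap X|=1$ and $\bar S-z$ meets $Y$ for every $z\in D$, take a tight pair in $X$ by Lemma 5(b). This case or its mirror image applies unless $|\bar S\cap X|\ge2$ and $|\bar S\cap Y|\ge2$, so assume these inequalities. If $|\bar S\cap W|=2$, both vertices of $\bar S\cap W$ lie in $X\cap Y$, and we take a tight pair in $W$ by Lemma 5(c). Otherwise every $\bar S-z$ is anchored, and any tight pair works. ∎

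## 4. Adding one vertex

**Lemma 7.** *Let $T$ be nearly good with $t=|T|\ge2$. Suppose that $R=\bar T$ is anchored and $|R\cap W|\ge3$, and put $r=|R|$. Then at least one of the following holds:*

(i) *there is $z\in R$ such that $T+z$ is good and $R-z$ is anchored;*

(ii) *$V$ has a partition into good sets of sizes $t+1$ and $r-1$.*

*Proof.* Assume that (i) fails. Call $z\in R$ *critical* if $R-z$ is not anchored. Since $|R\cap W|\ge3$, this means that $R\cap X=\{z\}$ or $R\cap Y=\{z\}$, and at most one vertex is critical.

If $T$ is not good, take an arrangement with one gap. By Lemma 3(b), the gap vertices have a noncritical common neighbour in $R$, and (i) holds. So $T$ is good. Fix a gap-free arrangement $v_0,\dots,v_{t+1}$.

*Step 1: no vertex is critical.* Suppose, by symmetry, that $R\cap X=\{p\}$, and let $\rho\in R-p$. Then $T+\rho$ is not good. By Lemma 3(c), it has no arrangement whose only gap is $(x,\rho)$. Hence $\rho\not\sim v_1$. Likewise there is no $1\le j\le t$ with $\rho\sim v_j$ and $v_1\sim v_{j+1}$, in view of the arrangement $x,\rho,v_j,\dots,v_1,v_{j+1},\dots,v_{t+1}$.

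Thus $d(\rho,T)+d(v_1,T+y)\le t$. Since $\rho$ was arbitrary, $d(v_1,R)\le1$. Also $d(\rho,R\cup\{x,y\})\le r$. Therefore $d(\rho)+d(v_1)\le t+r+2<m+4$, a contradiction.

So $T+z$ is not good for any $z\in R$. Put $N_i=N(v_i)\cap R$. Then $N_i\cap N_{i+1}=\emptyset$ for all $i$.

*Step 2: $N_i\cap N_j=\emptyset$ whenever $i<j$ and $(i,j)\ne(0,t+1)$.* Suppose that $\rho\in N_i\cap N_j$. By symmetry assume $j\le t$. Reverse between slots $i$ and $j$, and insert $\rho$ into the slot $\{v_i,v_j\}$. This gives an arrangement of $T+\rho$ whose only gap is $\{v_{i+1},v_{j+1}\}$. By Lemma 3(b),
$$|N_{i+1}|+|N_{j+1}|\ge r+1.$$
So there is $\rho'\in N_{i+1}\cap N_{j+1}$. Inserting $\rho'$ into the slot $\{v_{i+1},v_{j+1}\}$ instead gives, in the same way, $|N_i|+|N_j|\ge r+1$. These two inequalities contradict $|N_i|+|N_{i+1}|\le r$ and $|N_j|+|N_{j+1}|\le r$.

Thus every vertex of $R$ has at most one neighbour in $T+x$ and at most one in $T+y$.

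*Step 3: (ii) holds.* Choose distinct $p\in R\cap X$ and $q\in R\cap Y$. By Step 2, neither has a neighbour in $T$. Since $t\ge2$, neither $T+p$ nor $T-v_1+p$ is good. Apply Lemma 3(b) to their arrangements
$$x,p,v_1,\dots,v_t,y\qquad\text{and}\qquad x,p,v_2,\dots,v_t,y.$$
The first gives a vertex $\rho_1\in N_1$. The second gives a common neighbour $\rho_2$ of $p$ and $v_2$ in $R-p+v_1$; it lies in $R$ because $p\not\sim v_1$. By Step 2, the vertices $p,q,\rho_1,\rho_2$ are distinct.

The set $A=T-v_1+p+\rho_2$ is good and has size $t+1$. Its complement has an arrangement $x,v_1,\rho_1,\dots,q,y$, all of whose gaps lie inside $R$. Hence it has a minimal arrangement with the same property. A gap $(g,g')$ of that arrangement would satisfy
$$d(g,A+y)+d(g',A+x)\le3+3<|A|+4,$$
contrary to Lemma 3(b). So $\bar A$ is good. ∎

## 5. Proof of Theorem 1 for $k\ge4$

In this section a *partition* is a partition $(A,B)$ of $V$ whose parts have sizes $k-1$ and $n-k-1$, in either order. Both sizes are at least 3. Suppose that no partition has two good parts. Add edges inside $V$ for as long as this remains true. The degree condition is preserved.

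The graph $G[V]$ is not complete. Indeed, the degree condition gives $|X|,|Y|\ge3$ and $|W|\ge4$: a vertex of $V\setminus X$ has degree at most $m$, and a vertex of $V\setminus W$ has degree at most $m-1$. By Hall's theorem there are four distinct vertices $p_1,p_2\in X$ and $q_1,q_2\in Y$. If $G[V]$ were complete, these would give two good parts.

Adding a missing edge of $G[V]$ creates a partition with two good parts. So $G$ has a partition whose parts are both anchored and nearly good. **Among all such partitions, choose $(A,B)$ with $e(A)+e(B)$ maximum**, where $e(S)$ is the number of edges of $G[S]$. At least one part is bad, and we may assume that $A$ is bad.

Put $\varphi=\varepsilon_A-\varepsilon_B$. By (1), every tight pair $\{u,v\}$ of $A$ satisfies
$$\varepsilon_B(u,v)\ge8,\qquad \varphi(u)+\varphi(v)\le-8. \tag{5}$$
For $u\in A$, call $z\in B$ *$u$-safe* if $A-u+z$ and $B-z+u$ are both anchored.

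In the next three claims, $\{u,v\}$ is any tight pair of $A$, with its vertices named in either order.

**Claim 1.** *Let $z\in B$ be $u$-safe, and suppose that $B-z+u$ is nearly good.*

(a) *If $A-u+z$ is nearly good, then $\varphi(z)\le\varphi(u)+4[u\sim z]$.*

(b) *In all cases, $\varphi(v)+\varphi(z)\le-4$.*

*Proof.* Exchanging $u$ and $z$ changes $e(A)+e(B)$ by
$$\tfrac12\bigl(\varphi(z)-\varphi(u)\bigr)-2[u\sim z].$$
So (a) follows from maximality. If $A-u+z$ is nearly good, (b) follows from (a) and (5).

Otherwise, (E1) and Lemma 4(b) give $v\not\sim z$ and $\varepsilon_{A-u}(v,z)\le2$. Since $v\not\sim u$, (2) gives $\varepsilon_A(v,z)\le2$. Then $\varepsilon_B(v,z)\ge6$ by (1), and (b) follows. ∎

**Claim 2.** *Let $z\in B$. Suppose that $B-z$ has a $v$-safe end $g$ such that $B-g$ is nearly good. Then $B-z+u$ is nearly good.*

*Proof.* Suppose not. By Lemma 4 and (2),
$$\varepsilon_B(u)\le2,\qquad u\not\sim g,\qquad \varepsilon_B(u,g)\le4.$$
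Hence $\varphi(u)+\varphi(g)\ge0$ by (1). Also $\varepsilon_B(v)\ge6$ by (5), so $B-g+v$ is nearly good by (2) and Lemma 4(a). Claim 1(b), with $u$ and $v$ interchanged, gives $\varphi(u)+\varphi(g)\le-4$, a contradiction. ∎

Call $z\in B$ *exchangeable* for $\{u,v\}$ if it is both $u$-safe and $v$-safe, and both $B-z+u$ and $B-z+v$ are nearly good.

**Claim 3.** *Let $z_1,z_2\in B+u$ be distinct and nonadjacent, and suppose that each is either $u$ or exchangeable for $\{u,v\}$. Then $\varepsilon_{B+u}(z_1,z_2)\ge4$.*

*Proof.* Suppose that $\varepsilon_{B+u}(z_1,z_2)\le3$. Then $\varepsilon_{A-u}(z_1,z_2)\ge5$ by (1). Put $f=\varepsilon_{A-u}-\varepsilon_{B+u}$, so that $f(z_1)+f(z_2)\ge2$. By (2),
$$f(w)=\varphi(w)+2-4[w\sim u]\qquad(w\in V).$$

We can label the two vertices so that $f(z_1)\le\varphi(u)+2$ and $z_2\ne u$. If one of them is $u$, call it $z_1$. Otherwise label them so that $\varepsilon_{A-u}(z_1)\ge3$. Then $A-u+z_1$ is nearly good by (E1) and Lemma 4(a), and Claim 1(a) gives the inequality.

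Since $f(z_2)\le\varphi(z_2)+2$, we obtain $\varphi(u)+\varphi(z_2)\ge-2$. This contradicts Claim 1(b) with $u$ and $v$ interchanged. ∎

We now contradict Claim 3 in each of three cases.

### Case 1: $B$ is bad

If $B$ is thin, then $A$ is not thin, by Lemma 5(b). The present case is symmetric in $A$ and $B$, so we may assume that $A$ is not thin.

Apply Lemma 6 with $S=B$ and $D=A$ to get a tight pair $\{z_1,z_2\}$ of $B$. In the corresponding inner arrangement, the first and last vertices of $B$ lie in $W$, and they are not consecutive because $|B|\ge3$. Thus $B\cap W\not\subseteq\{z_1,z_2\}$. So we may apply Lemma 6 with $S=A$ and $D=\{z_1,z_2\}$ to get a tight pair $\{u,v\}$ of $A$.

Both $z_1$ and $z_2$ are now $u$-safe and $v$-safe. By (E1) and Claim 2, both are exchangeable. But (2) gives $\varepsilon_{B+u}(z_1,z_2)\le2$, contradicting Claim 3.

### Case 2: $B$ is good and not thin

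By Lemma 6, $A$ has a tight pair $\{u,v\}$ such that $B-z+u$ and $B-z+v$ are anchored for every $z\in B$. Since $|A|\ge3$, one of $u,v$ is neither the first nor the last vertex of $A$ in the corresponding inner arrangement. Call that vertex $v$. Then $A-v$ is anchored, so every vertex of $B$ is $v$-safe. We claim that
$$B-z+u\ \text{ and }\ B-z+v\ \text{ are nearly good for every } z\in B. \tag{6}$$

For $B-z+u$ this follows from (E2) and Claim 2. If $A-u$ is anchored, the same argument applies to $B-z+v$. So assume that $A-u$ is not anchored. It still meets $W$, so by symmetry we may assume that it meets $Y$. Then $|(A-u)\cap X|\le1$, and every vertex of $B\cap X$ is $u$-safe.

Put $S=B-z$ and suppose that $S+v$ is not nearly good. By Claim 2 with $u$ and $v$ interchanged, no end of $S$ lies in $X$. In particular $S$ is not good. By Lemma 4(b), no end of $S$ is adjacent to $v$. Since $|\bar S\cap X|\le3$ and $v\in\bar S$, two facts follow:

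* by Lemma 3(c), no arrangement of $S$ with one gap has $x$ in its gap;
* by (4), every end of $S$ has more than $|S\setminus X|$ neighbours in $S+y$.

By (E2), $S$ has an arrangement with a single gap $(g,g')$. If $g'\ne y$, then $g'$ is an end. By rotation and the first fact, the predecessor of each neighbour of $g'$ in $S+y$ is an end. If $g'=y$, then $g$ is an end, and the successor of each neighbour of $g$ in $S+y$ lies in $S$ and is an end. Either way, $S$ has more than $|S\setminus X|$ ends. One of them lies in $X$, a contradiction. This proves (6).

Deleting any one vertex from $B+u$ leaves an anchored set, so $|(B+u)\cap W|\ge3$. Apply Lemma 7 with $T=A-u$. Outcome (ii) is excluded, so there is $z\in B+u$ such that $A^*=A-u+z$ is good and $B^*=B+u-z$ is anchored. Here $z\ne u$, since $A$ is not good. The set $B^*$ is nearly good by (6) and cannot be good, so it is bad.

Apply Lemma 6 with $S=B^*$ and $D=\{z\}$. We get a tight pair $\{z_1,z_2\}$ of $B^*$ such that $A-u+z_1$ and $A-u+z_2$ are anchored. Each $z_i\ne u$ is therefore $u$-safe, and hence exchangeable by (6). But (2) gives $\varepsilon_{B+u}(z_1,z_2)\le2$, contradicting Claim 3.

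### Case 3: $B$ is good and thin

Let $x,b_1,\dots,b_\ell,y$ be a gap-free arrangement of $B$, and put $p=b_1$ and $q=b_\ell$. Then $\ell\ge3$, $B\cap X=\{p\}$ and $B\cap Y=\{q\}$.

By Lemma 5(b), $A$ has a tight pair in $X$ and a tight pair in $Y$. Such a pair, together with the first and last vertices of $A$ in its inner arrangement, shows that $|A\cap W|\ge3$. Hence deleting any one vertex from $A$ leaves an anchored set.

Let $\{u,v\}\subseteq X$ be a tight pair of $A$. Every vertex of $B-q$ is $u$-safe and $v$-safe. By (E2), every set $B-z$ with $z\in B$ has an end other than $q$. So by Claim 2, $B-z+u$ and $B-z+v$ are nearly good for every $z\in B$. Thus every vertex of $B-q$ is exchangeable for $\{u,v\}$. Symmetrically, if $\{u',v'\}\subseteq Y$ is a tight pair of $A$, every vertex of $B-p$ is exchangeable for $\{u',v'\}$.

By (5), we may assume that $\varepsilon_B(u)\ge4$. We have $|(B+u)\cap W|=3$. As in Case 2, Lemma 7 gives $z\in B$ such that $A-u+z$ is good and $B^*=B-z+u$ is bad.

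*The gap of every inner arrangement of $B^*$ contains $q$.* Indeed, $q$ is the only vertex of $B+u$ in $Y\setminus X$. If such a gap $(z_1,z_2)$ avoided $q$, Lemma 3(d) would give $\varepsilon_{B^*}(z_1,z_2)\le1$. Then $\varepsilon_{B+u}(z_1,z_2)\le3$, contradicting Claim 3.

Since $B^*$ has an inner arrangement, $z\ne q$. Also $z\ne p$, since otherwise $x,u,b_2,\dots,b_\ell,y$ would have the single gap $(u,b_2)$. So $z=b_j$ with $2\le j\le\ell-1$.

We have $\varepsilon_{B-z}(u)\ge3$. Delete $z$ from the arrangement of $B$, and insert $u$ between two of its neighbours using Lemma 4(a). The result is an arrangement $P$ of $B^*$ whose only gap is $(b_{j-1},b_{j+1})$. Hence $j=\ell-1$.

Next, $u\not\sim q$, since otherwise $x,b_1,\dots,b_{\ell-2},u,q,y$ would have the single gap $(b_{\ell-2},u)$. Consequently
$$4\le\varepsilon_B(u)\le2(\ell-1)+2-\ell=\ell.$$

Moreover, $q\not\sim b_i$ for $2\le i\le\ell-2$. Otherwise, rotating $P$ would replace $q$ in the gap by the predecessor of $b_i$, which is $b_{i-1}$ or $u$.

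Thus $d(q,B)\le2$. Since $\ell\ge4$, we also have $b_2\not\sim q$. As $b_2\notin W$ and $q\notin X$,
$$\varepsilon_B(b_2,q)\le\bigl(2(\ell-2)-\ell\bigr)+(4+1-\ell)=1.$$
So $\varepsilon_{B+u'}(b_2,q)\le3$. Both $b_2$ and $q$ are exchangeable for $\{u',v'\}$, which contradicts Claim 3.

This proves Theorem 1 for $k\ge4$.

## 6. Proof of Theorem 1 for $k\le3$

Take an $x$–$y$ path of length $k$, and let $S$ be the set of vertices not on it. If $S$ is good, we are done. If $k\le2$, then $|\bar S|\le1$, so by Lemma 3(b) a minimal arrangement of $S$ has no gap.

Now let $k=3$, let the path be $xpqy$, and suppose that $S$ is not good. Consider any gap $(u,v)=(v_i,v_{i+1})$ of any minimal arrangement of $S$. By Lemma 3(c), $u,v\in S$. Lemma 3(b) reads
$$d(u,\{p,q,y\})+d(v,\{p,q,x\})\ge6,$$
so it holds with equality. Therefore:

**(†)** *both $u$ and $v$ are adjacent to both $p$ and $q$, and for each $j\ne i$ exactly one of $u\sim v_j$ and $v\sim v_{j+1}$ holds.*

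Take an arrangement with as few gaps as possible. It has only one gap $(u,v)=(v_i,v_{i+1})$, because by (†) reversing between two gaps would reduce their number.

We have $v\not\sim v_1$, since otherwise rotation gives a gap containing $x$. So $u\sim x$ by (†). Rotation now gives an arrangement whose only gap is $\{v,v_1\}$, and hence $v_1\sim q$ by (†). Thus $\{v_1,q\}$ is good.

It remains to show that $S-v_1+p$ is good. If $i=1$, use $x,p,v_2,\dots,v_s,y$. If $i\ge2$, apply (†) with $j=1$:

* If $v\sim v_2$, use $x,p,v_i,v_{i-1},\dots,v_2,v_{i+1},\dots,v_s,y$.
* If $u\sim v_1$, rotation gives the gap $\{v,v_2\}$, so $v_2\sim p$ by (†). Use $x,v_i,v_{i-1},\dots,v_2,p,v_{i+1},\dots,v_s,y$.

This completes the proof of Theorem 1. ∎
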